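\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{The exact Hofer cost of disk translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the least Hofer energy needed to carry a disk of area $A$ around an annulus of area one $n$ times and back onto itself. It equals $A$ for $|n|=1$ and $2A+(|n|-2)\max\{2A-1,0\}$ for $|n|\ge 2$. This closes the gap between Khanevsky's bounds on a question of Le Roux. The same formula gives Hofer's length spectrum of every homology class on every surface of finite type, with $|n|$ replaced by the least number of simple loops that add up to the class.
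\end{abstract}

\maketitle

\section{Introduction and results}

Give the annulus $\mathbb{A}=S^1\times(0,1)$, where $S^1=\RR/\ZZ$, its standard area form of total area one. Fix a smooth closed disk $\cD\subset\mathbb{A}$ of area $A\in(0,1)$. When a compactly supported Hamiltonian diffeomorphism $\phi$ maps $\cD$ onto itself, a compactly supported isotopy from the identity to $\phi$ carries the disk a whole number of times around the annulus. This is the \emph{translation number} of $\phi$. As in \cite{Kh1}, we write $S_n$ for the set of such $\phi$ with translation number $n$.

The length of a compactly supported Hamiltonian $H$ is
\[
\|H\|=\int_0^1\big(\max H_t-\min H_t\big)\,dt,
\]
and the Hofer norm $\|\phi\|$ is the infimum of the lengths of Hamiltonians generating $\phi$. Put
\[
f_A(1)=A,\qquad f_A(n)=2A+(n-2)\max\{2A-1,0\}\quad\text{for } n\ge2 .
\]

\begin{thm}\label{T:annulus}
For every $A\in(0,1)$ and every $n\neq0$,
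\[
\inf_{\phi\in S_n}\|\phi\|=f_A(|n|).
\]
In particular, the infimum equals $(2A-1)|n|+2(1-A)$ when $A\ge 1/2$ and $|n|\ge2$.
\end{thm}

Le Roux \cite[Question 5]{LR} asked how this cost grows with $n$ for a non-displaceable disk. Khanevsky \cite{Kh1} showed that for $A>1/2$ it lies between $\frac12(2A-1)|n|$ and $(2A-1)|n|+1$. The last estimate in his paper shows that his construction has length arbitrarily close to $(2A-1)|n|+2(1-A)$. The value $A$ for $|n|=1$ and the upper bound $2A$ for $A\le1/2$ appear in \cite{Kh2}. The new part of Theorem~\ref{T:annulus} is therefore the lower bound, which says that none of these constructions can be improved. The lower bound of \cite{Kh1} comes from a homogeneous quasimorphism. Even with the best possible Lipschitz constant, such a bound cannot exceed $(2A-1)|n|$.

\medskip

The theorem extends to all surfaces. Let $(\Mb,\omega)$ be a closed connected surface of area one, let $P\subset\Mb$ consist of $k\ge0$ points, and put $M=\Mb\setminus P$. Every connected surface of finite type with area one and no boundary has this form \cite{GS}. The annulus is the sphere with two punctures.

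Let $\cD\subset M$ be a smooth closed disk of area $A$. Suppose that $H$ has compact support in $M$ and that its flow satisfies $\phi_1(\cD)=\cD$. The path $\phi_t(p)$ of a point $p\in\cD$, closed up inside $\cD$, defines a free homotopy class in $M$, the \emph{trajectory} of $\cD$. \emph{Hofer's length spectrum} \cite{Kh2} assigns to a free homotopy class $\alpha$ the infimum $l_A(\alpha)$ of $\|H\|$ over all $H$ with trajectory $\alpha$. For $\fa\in H_1(M;\ZZ)$, let $l_A(\fa)$ be the infimum of $l_A(\alpha)$ over all $\alpha$ representing $\fa$.

Call a class \emph{simple} if it contains an embedded loop. Let $K(\alpha)$ be the least number of elements of $\pi_1(M)$ with simple conjugacy classes whose product represents $\alpha$. Let $K(\fa)$ be the least number of simple loops whose homology classes add up to $\fa$.

\begin{thm}\label{T:homology}
For every $M$, every $A\in(0,1)$ and every nonzero $\fa\in H_1(M;\ZZ)$,
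\[
l_A(\fa)=f_A\big(K(\fa)\big).
\]
\end{thm}

The number $K(\fa)$ is easy to find. In genus zero $H_1(M;\ZZ)=\ZZ^k/\ZZ(1,\dots,1)$, and simple loops represent exactly the vectors with entries $0$ and $1$. Hence
\begin{equation}\label{eq:K}
K(\fa)=\max_i\fa_i-\min_i\fa_i .
\end{equation}
In particular, Theorem~\ref{T:annulus} is a case of Theorem~\ref{T:homology}. In positive genus every homology class is a sum of two simple loops \cite[Section 2.2]{Kh2}, so $K(\fa)\le2$.

The main theorem of \cite{Kh2} states that $l_A(\fa)\le2A$ if $A\le1/2$ or the genus is positive, and that otherwise $l_A$ is comparable to a norm on $H_1(M;\ZZ)$. Theorem~\ref{T:homology} replaces these estimates by equalities. For homotopy classes we prove the following.

\begin{thm}\label{T:homotopy}
Let $\alpha$ be a nontrivial free homotopy class in $M$.
\begin{enumerate}
\item If $\alpha$ is simple, then $l_A(\alpha)=A$. Otherwise $l_A(\alpha)\ge2A$, with equality when $A\le1/2$.
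\item If $M$ has genus zero and $A>1/2$, then
\[
\tfrac2k\,(2A-1)K(\alpha)+1-A\ \le\ l_A(\alpha)\ \le\ f_A\big(K(\alpha)\big).
\]
\end{enumerate}
\end{thm}

In (1), the simple case and the upper bound are due to Khanevsky \cite{Kh2}. Our results determine the whole homotopical spectrum when $A\le1/2$. They do not do so when $A>1/2$; see Remark~\ref{R:open}.

\medskip

Section~\ref{S:low} contains the lower bounds. We show that a solution of a cut-off Floer equation spends energy $A$ each time it crosses a periodic orbit inside the moving disk. We then use pencils of holomorphic spheres to find a solution with many crossings. Section~\ref{S:up} derives the upper bounds from a single construction, which develops the idea of \cite{Kh1,Kh2} of transferring area through a thin tube.

Several ingredients come from earlier work. The cut-off equation and its energy estimate go back to \cite{Gr,Oh}. Positivity of intersections between Floer cylinders and periodic orbits is used in \cite{AM,CG}. Holomorphic spheres are used to project Lagrangian tori onto curves in \cite{DGI}, and curves of bidegree $(1,d)$ give sharp embedding obstructions in \cite{HO}. Link Floer homology gives Hofer estimates for braids of several disks \cite{Mo,MT}. Polterovich and Shelukhin \cite{PS} bound a conjugation-invariant word norm by reading positive intersections as a product of meridians, and we use the same device in the first step of Proposition~\ref{P:energy}.

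\section{Lower bound}\label{S:low}

Fix a Hamiltonian $H$ with $\phi_1(\cD)=\cD$ and nontrivial trajectory $\alpha$. Our sign convention is $\iota_{X_H}\omega=-dH_t$. After reparametrizing time, we may assume that $H_t=0$ for $t$ near $0$ and $1$. We regard $H$ as a function on $S^1\times\Mb$ that vanishes near $S^1\times P$.

By Brouwer's theorem \cite{Fr}, an orientation-preserving homeomorphism of an open disk without fixed points has a wandering open set. Since $\phi_1$ preserves area, it fixes an interior point of $\cD$. Let $x:S^1\to M$ be the orbit of this point. The loop $x$ represents $\alpha$, as does the orbit of any other fixed point in $\cD$.

Let $\Sigma=(\RR\times S^1)\cup\{\pm\infty\}$ be the Riemann sphere with coordinate $s+it$. Choose a complex structure $I$ on $\Mb$ compatible with $\omega$, and a number $R>1$. Choose a compactly supported function $\beta:\RR\to[0,1]$ that equals $1$ on $[-R,R]$ and is monotone on each half-line. A \emph{section} is a smooth map $u:\Sigma\to\Mb$ satisfying
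\begin{equation}\label{eq:floer}
\partial_su+I\big(\partial_tu-\beta(s)X_H(t,u)\big)=0 .
\end{equation}
Let $m(u)$ be the number of points $(s,t)$ with $|s|<1$ and $u(s,t)=x(t)$. All our lower bounds come from the next two statements.

\begin{prop}\label{P:energy}
If $R$ is large enough, then every section $u$ whose degree $d$ satisfies $kd<2K(\alpha)$ obeys
\[
\|H\|\ge m(u)\,A-d .
\]
\end{prop}

\begin{prop}\label{P:exist}
Let $R$ be as in Proposition~\ref{P:energy}.
\begin{enumerate}
\item[(a)] There is a section of degree $0$ with $m(u)\ge1$. If $\alpha$ is not simple, there is one with $m(u)\ge2$.
\item[(b)] If $M$ has genus zero, then for each $j\ge0$ there is a section of degree $d\le j$ with $m(u)\ge j+d+1$.
\item[(c)] If $M$ is an annulus and $n=K(\alpha)\ge2$, there is a section of degree $d\le n-2$ with $m(u)\ge n+d$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the lower bounds in Theorems \ref{T:annulus}--\ref{T:homotopy}]
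Part (a) gives $\|H\|\ge A$, and $\|H\|\ge2A$ if $\alpha$ is not simple. This is the lower bound in Theorem~\ref{T:homotopy}(1). It also gives the lower bound in Theorem~\ref{T:homology} when $A\le1/2$ or $K(\fa)\le2$, and hence whenever the genus is positive.

In the remaining case the genus is zero, $A>1/2$ and $n=K(\fa)\ge3$. Fill in all punctures except two at which the maximum and the minimum in \eqref{eq:K} are attained. We obtain an annulus in which the trajectory has winding number $\pm n$. Apply both propositions in this annulus. The section in (c) has $2d<2n$, so
\[
\|H\|\ge(n+d)A-d\ge nA-(n-2)(1-A)=2A+(n-2)(2A-1).
\]

For Theorem~\ref{T:homotopy}(2), let $j$ be the largest integer smaller than $2K(\alpha)/k$. The section in (b) gives
\[
\|H\|\ge(j+d+1)A-d\ge A+j(2A-1)\ge 1-A+\tfrac2k(2A-1)K(\alpha).\qedhere
\]
\end{proof}

\medskip

We recall the facts about holomorphic curves that we need; see \cite{Gr} and \cite[Chapters 2, 5, 7, 8]{MS}. Define an almost complex structure $J$ on $Y=\Sigma\times\Mb$ by $J=I$ on the fibers $\{z\}\times\Mb$ and $J\partial_s=\partial_t+\beta X_H$. It is the product structure near the fibers over $\pm\infty$, and the projection $Y\to\Sigma$ is holomorphic. Both $J$ and the product structure are tamed by $\omega+\omega_\Sigma$ for a sufficiently large area form $\omega_\Sigma$. A map solves \eqref{eq:floer} exactly when its graph is $J$-holomorphic, and we identify sections with their graphs. The map $(s,t)\mapsto x(t)$ is a solution for $|s|\le R$. Thus
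\[
\cC=\{(s,t,x(t)) : |s|<1\}
\]
is a holomorphic annulus, and $m(u)=\#(u\cap\cC)$.

\begin{enumerate}
\item[(H1)] Two distinct solutions over a connected open set have isolated intersections, each of positive index. Sections of degrees $d$ and $d'$ have total intersection number $d+d'$.
\item[(H2)] A genus zero stable curve in the class $[\Sigma]+j[\Mb]$ consists of a section of some degree $d\le j$ and $j-d$ fibers, counted with multiplicity. This holds because the projection to $\Sigma$ is holomorphic. The space of such stable curves is compact.
\item[(H3)] Let $j\ge0$, with $j=0$ if the genus is positive. Any $2j+1$ points of $Y$ lie on a genus zero stable curve in the class $[\Sigma]+j[\Mb]$. Indeed, the corresponding Gromov--Witten invariant equals one. For the product structure it counts the rational function of degree $j$, or the constant, with $2j+1$ prescribed generic values.
\end{enumerate}

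In positive genus all sections have degree zero. In genus zero $P\ne\emptyset$, because $\alpha$ is nontrivial. The constant maps to points of $P$ are sections, so (H1) shows that all degrees are nonnegative.

\begin{proof}[Proof of Proposition~\ref{P:energy}]
\emph{Step 1: no loop $u(s,\cdot)$ lies in $M$ and represents $\alpha$.}
Suppose that one does. Then $u$ is not a constant map to $P$. It is holomorphic near $u^{-1}(P)$, so this set consists of $kd$ points, counted with positive multiplicities. One of the two disks bounded by $\{s\}\times S^1$ contains at most $kd/2$ of them. Hence $\alpha$ or its inverse is a product of at most $kd/2$ conjugates of simple loops around punctures. This contradicts $kd<2K(\alpha)$.

\emph{Step 2: two loops that avoid the moving disk.}
Equation \eqref{eq:floer} and integration by parts give
\begin{equation}\label{eq:E}
E(u):=\iint|\partial_su|^2\,ds\,dt=\int_\Sigma u^*\omega+\iint\beta'(s)H_t(u)\,ds\,dt\le d+\|H\| .
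\end{equation}
The degrees under consideration are at most $2K(\alpha)$. So $E(u)\le E_0:=2K(\alpha)+\|H\|$, a bound independent of $R$. Consider the solid torus
\[
V=\{(t,\phi_t(p)) : p\in\cD\}\subset S^1\times\Mb .
\]
We claim that there is $\varepsilon_0>0$ with the following property: any loop $c$ whose graph meets $V$ and which satisfies $\int_0^1|\dot c-X_H(t,c)|^2dt<\varepsilon_0$ lies in $M$ and represents $\alpha$. Otherwise there is a sequence of counterexamples whose integrals tend to zero. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a $1$-periodic orbit whose graph meets $V$. This is the orbit of a fixed point in $\cD$, so it lies in $M$ and represents $\alpha$. The same then holds for all nearby loops, a contradiction.

Take $R>1+E_0/\varepsilon_0$. For $|s|\le R$ we have $|\partial_tu-X_H|=|\partial_su|$. Hence there are $s_-\in[-R,-1]$ and $s_+\in[1,R]$ for which the loops $u(s_\pm,\cdot)$ satisfy the integral inequality of the claim. By Step 1, their graphs are disjoint from $V$.

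\emph{Step 3: each crossing costs $A$.}
The closed form $\Omega=\omega-dH\wedge dt$ on $S^1\times\Mb$ has kernel spanned by $\partial_t+X_H$. This vector field is tangent to the torus $\partial V$, so $\Omega$ vanishes on $\partial V$. The group $H_2(V,\partial V)$ is generated by $\{0\}\times\cD$. This disk has $\Omega$-area $A$ and meets the graph $\Gamma$ of $x$ once. Therefore
\begin{equation}\label{eq:stokes}
\int_C\Omega=A\,(C\cdot\Gamma)\qquad\text{for every relative cycle $C$ in }(V,\partial V),
\end{equation}
where $\Gamma$ is cooriented by the orientation of $\Mb$.

Put $Z=[s_-,s_+]\times S^1$ and define $w:Z\to S^1\times\Mb$ by $w(s,t)=(t,u(s,t))$. Then $w^*\Omega=|\partial_su|^2\,ds\wedge dt$, and $w(\partial Z)$ misses $V$. The intersections of $w$ with $\Gamma$ are, with the same indices, those of the solutions $u$ and $x$ over $Z$. These solutions differ on $\partial Z$, so (H1) gives $w\cdot\Gamma\ge m(u)$. Let $w'$ be a $C^1$-small perturbation of $w$ transverse to $\partial V$. By \eqref{eq:stokes},
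\[
m(u)\,A\le\int_{(w')^{-1}(V)}(w')^*\Omega\le\int_Z|(w')^*\Omega| .
\]
As $w'\to w$, the last integral tends to $\int_Z|\partial_su|^2\le E(u)$. Now apply \eqref{eq:E}.
\end{proof}

\medskip

We turn to Proposition~\ref{P:exist}. Let $Q\subset\cC$ consist of $2j$ points, with $j=0$ if the genus is positive. These points lie in distinct fibers. Let $\Sigma_Q$ be the complement of their projections to $\Sigma$. Define the \emph{pencil}
\[
\cP_Q=\{\text{sections }u : \#(u\cap Q)\ge j+\deg u\}.
\]
Its members have degree at most $j$. For $u\in\cP_Q$, let $\hat u$ be the union of $u$ with the fibers through the points of $Q$ that $u$ misses.

\begin{lem}\label{L:pencil}
Suppose that $Q=\emptyset$ or that $\cP_Q$ has at least two members.
\begin{enumerate}
\item Every member contains exactly $j+\deg u$ points of $Q$. Two distinct members together cover $Q$. They meet only at points of $Q$, with index one.
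\item For each $y\in\Mb$ there is a unique member $u_y$ with $u_y(-\infty)=y$. The map $\Psi(z,y)=(z,u_y(z))$ is an orientation-preserving homeomorphism of $\Sigma_Q\times\Mb$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Q=\emptyset$, then (H2) and (H3) give a section of degree zero through every point. So in all cases there are at least two members. Distinct members of degrees $d$ and $d'$ share at least $(j+d)+(j+d')-2j=d+d'$ points of $Q$. By (H1), this is their total intersection number. Hence equality holds throughout this count, which proves (1).

Let $q\in\Sigma_Q\times\Mb$, and take any stable curve of class $[\Sigma]+j[\Mb]$ through $Q\cup\{q\}$. One exists by (H3). Let $u$ be its section and $d=\deg u$. Each fiber contains at most one of the $2j+1$ points, so $u$ misses at most $j-d$ of them. Thus $u\in\cP_Q$, and by (1) it misses exactly $j-d$ points of $Q$. It follows that $q\in u$ and that the stable curve is $\hat u$. By (1), no other member passes through $q$. So $u_y$ is well defined and $\Psi$ is a bijection.

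If $y_\nu\to y$, any Gromov limit of the curves $\hat u_{y_\nu}$ passes through $Q$ and $(-\infty,y)$. By the previous paragraph it equals $\hat u_y$. Hence no bubbling occurs over $\Sigma_Q$, and $u_{y_\nu}\to u_y$ locally uniformly there. So $\Psi$ is a proper continuous bijection, and therefore a homeomorphism. It preserves orientation because it is the identity over $-\infty$ and $\Sigma_Q$ is connected.
\end{proof}

Call $s\in(-1,1)$ a \emph{free level} if no point of $Q$ lies over $\{s\}\times S^1$. For a free level $s$, Lemma~\ref{L:pencil} defines a continuous loop $g_s:S^1\to\Mb$ by
\[
\Psi\big((s,t),g_s(t)\big)=\big((s,t),x(t)\big).
\]
In other words, $g_s(t)$ labels the member of the pencil that meets $\cC$ over $(s,t)$.

\begin{proof}[Proof of Proposition~\ref{P:exist}(a), (b)]
(a) Take $Q=\emptyset$. Every section $u_{g_0(t)}$ meets $\cC$. For $p\in P$ the member $u_p$ is constant, so $\Psi$ preserves $\Sigma\times M$. The loops $t\mapsto u_{g_0(t)}(s,t)$, $-\infty\le s\le0$, thus form a homotopy in $M$ from $g_0$ to $x$. An injective continuous loop is homotopic to a smooth embedded one \cite{Ep}. So if $\alpha$ is not simple, then $g_0(t_1)=g_0(t_2)$ for some $t_1\ne t_2$. The corresponding section meets $\cC$ twice.

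(b) Apply (H3) to $2j+1$ points of $\cC$. By (H2), the resulting section of degree $d\le j$ misses at most $j-d$ of them.
\end{proof}

\medskip

For part (c), write $\Mb=\mathbb{C}\cup\{\infty\}$ and $P=\{0,\infty\}$. Label the punctures so that $x$ winds $n\ge2$ times around $0$. We will add base points to the pencil two at a time. Each step lowers a certain winding number by at most one, so after $n-2$ steps the loop $g_s$ still has a double point. The step is modelled on the classical elementary transformation of a ruled surface.

Let $\Sigma_s\subset\Sigma$ be the closed disk bounded by $\{s\}\times S^1$ that contains $-\infty$. Fix a continuous map $\bar x:\Sigma_1\to\Mb$ with $\bar x(s,t)=x(t)$ for $|s|\le1$. Suppose that $Q$ satisfies the hypothesis of Lemma~\ref{L:pencil} and that $j\le n-2$. By Proposition~\ref{P:energy}, each member of $\cP_Q$ meets $\cC$ in finitely many points. For a free level $s$ and $y\notin g_s(S^1)$, define
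\[
\ell_s(y)=\hat u_y\cdot\operatorname{graph}\big(\bar x|_{\Sigma_s}\big)\in\ZZ .
\]
By positivity of intersections with $\cC$, the number $\ell_s(y)$ is nondecreasing in $s$ wherever it is defined.

\begin{lem}\label{L:winding}
For distinct $y,y'\notin g_s(S^1)$, the difference $\ell_s(y)-\ell_s(y')$ is the winding number of $g_s$ around $y$ in $\Mb\setminus\{y,y'\}$. In particular, $\ell_s$ is constant on each component of $\Mb\setminus g_s(S^1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:pencil}(1), each point of $Q$ is missed by at most one member. So we can choose $y_0\ne y,y'$ with $Q\subset u_{y_0}$. Extend $g_s$ to a continuous map $\bar g:\Sigma_s\to\Mb$ that equals $y_0$ near $\Sigma_s\setminus\Sigma_Q$. Then $v(z)=u_{\bar g(z)}(z)$ is continuous on $\Sigma_s$ and agrees with $\bar x$ on the boundary. The graphs of $v$ and $\bar x$ differ homologically by a multiple of the fiber class. The fiber class has intersection number one with both $\hat u_y$ and $\hat u_{y'}$, so we may compute the difference using $v$.

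Near each point of $\Sigma_s\setminus\Sigma_Q$ we have $v=u_{y_0}$. There $v$ meets each of $\hat u_y$ and $\hat u_{y'}$ once, with index one, either in the section or in the added fiber. These contributions cancel. Over $\Sigma_Q$, the homeomorphism $\Psi$ identifies the intersections with the solutions of $\bar g=y$ and of $\bar g=y'$. Hence $\ell_s(y)-\ell_s(y')=\deg(\bar g,y)-\deg(\bar g,y')$, which is the stated winding number.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:exist}(c)]
We prove the following by induction on $j=0,\dots,n-2$. There are a set $Q\subset\cC$ of $2j$ points satisfying the hypothesis of Lemma~\ref{L:pencil}, a free level $s$, and points $y_\pm\notin g_s(S^1)$ such that
\begin{equation}\label{eq:depth}
\ell_s(y_+)-\ell_s(y_-)\ge n-j .
\end{equation}
For $j=0$ take $s=0$, $y_+=0$ and $y_-=\infty$. The members $u_{y_\pm}$ are constant, and the difference is the winding number $n$ of $x$.

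Suppose that \eqref{eq:depth} holds for some $j<n-2$. Choose $s_1<s<s_2$ so close to $s$ that all levels in $[s_1,s_2]$ are free and $u_{y_\pm}$ do not meet $\cC$ at these levels. Let $W_1$ be the component of $\Mb\setminus g_{s_1}(S^1)$ containing $y_+$, and let $W_2$ be the component of $\Mb\setminus g_{s_2}(S^1)$ containing $y_-$. For $i=1,2$, pick $y_i\in\partial W_i$. Then $y_i\in g_{s_i}(S^1)$, so $u_{y_i}$ passes through a point $q_i\in\cC$ at level $s_i$.

Choose a level $s'\in(s_1,s_2)$ at which neither $u_{y_1}$ nor $u_{y_2}$ meets $\cC$. For $y\in W_1$ close to $y_1$, Lemma~\ref{L:winding} and monotonicity give
\[
\ell_{s'}(y_1)=\ell_{s'}(y)\ge\ell_{s_1}(y)=\ell_{s_1}(y_+)=\ell_s(y_+).
\]
In the same way $\ell_{s'}(y_2)\le\ell_s(y_-)$. Hence $\ell_{s'}(y_1)-\ell_{s'}(y_2)\ge n-j$, and in particular $y_1\ne y_2$.

Put $Q'=Q\cup\{q_1,q_2\}$. Since $u_{y_1}$ and $u_{y_2}$ meet only in $Q$, each of them contains exactly one of the two new points. So they are distinct members of $\cP_{Q'}$, with the same labels $y_1$ and $y_2$. On passing from $Q$ to $Q'$, the curve $\hat u_{y_1}$ gains the fiber through $q_2$. This fiber does not lie over $\Sigma_{s'}$, so $\ell_{s'}(y_1)$ is unchanged. The curve $\hat u_{y_2}$ gains the fiber through $q_1$, so $\ell_{s'}(y_2)$ increases by one. Thus \eqref{eq:depth} holds for $j+1$, with the data $Q'$, $s'$, $y_1$, $y_2$.

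For $j=n-2$, the loop $g_s$ has winding number at least $2$ in $\Mb\setminus\{y_+,y_-\}$. It is therefore not injective, and some member $u$ meets $\cC$ twice at the free level $s$. If $d=\deg u$, then $d\le n-2$ and $u$ also contains $n-2+d$ points of $Q$. So $m(u)\ge n+d$.
\end{proof}

\section{Upper bound}\label{S:up}

Let $\sigma$ and $\gamma$ be embedded arcs in $M$ from $q_0$ to $q_1\neq q_0$. We assume that they are in general position: they have different tangent directions at the endpoints and are transverse elsewhere. Travel along $\gamma$ and keep a signed count of its interior crossings with $\sigma$, starting from zero. Let $r(\sigma,\gamma)$ be the difference between the largest and the smallest value of this count.

\begin{prop}\label{P:up}
If the loop $\gamma\sigma^{-1}$ represents $\alpha$, then $l_A(\alpha)\le f_A\big(r(\sigma,\gamma)+1\big)$.
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems \ref{T:annulus}--\ref{T:homotopy}]
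A simple class is represented by a pair with $r=0$, so $l_A(\alpha)\le A$. Any class $\alpha$ is represented by some pair: let $\gamma$ be the image of $\sigma$ under an isotopy that fixes $q_0$ and drags $q_1$ along $\alpha$. For $A\le1/2$ this gives $l_A(\alpha)\le2A$.

Suppose that the genus is zero. Write $\alpha=\alpha_K\cdots\alpha_1$ in $\pi_1(M,q_0)$, with $K=K(\alpha)$ and all factors simple. Starting from any arc $\sigma_0$, we choose arcs $\sigma_1,\dots,\sigma_K$ from $q_0$ to $q_1$ such that $\sigma_i\sigma_{i-1}^{-1}$ is an embedded loop representing $\alpha_i$. To get $\sigma_i$, take an embedded based loop in the class $\alpha_i$, and move its final segment onto $\sigma_{i-1}^{-1}$ by an isotopy of $M$ fixing $q_0$. We may keep the arcs in general position. Then $\sigma_K\sigma_0^{-1}$ represents $\alpha$.

As in Kakimizu's argument \cite{Ka}, we pass to the infinite cyclic cover of the annulus $\Mb\setminus\{q_0,q_1\}$, with deck transformation $T$. Choose lifts so that $\tilde\sigma_i$ lies strictly between $\tilde\sigma_{i-1}$ and $T\tilde\sigma_{i-1}$. Then $\tilde\sigma_K$ lies strictly between $\tilde\sigma_0$ and $T^K\tilde\sigma_0$. It visits at most $K$ fundamental domains, so $r(\sigma_0,\sigma_K)\le K-1$. Since $f_A$ is nondecreasing, $l_A(\alpha)\le f_A(K(\alpha))$.

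This completes Theorem~\ref{T:homotopy}. It also gives Theorem~\ref{T:homology} in genus zero, because $K(\fa)$ is the minimum of $K(\alpha)$ over the classes $\alpha$ representing $\fa$. In positive genus $K(\fa)\le2$, and we carry the disk along one simple loop or along two in succession.
\end{proof}

\medskip

The construction uses three standard facts.

\begin{enumerate}
\item[(M1)] The number $l_A(\alpha)$ depends neither on the area form of total area one nor on the disk of area $A$. By Moser's theorem, any two choices are related by a diffeomorphism isotopic to the identity relative to $P$.
\item[(M2)] Let $e_t:S^1\to M$ be an isotopy of embeddings with $\omega(\partial_te_t,de_t(\cdot))=dh_t$. Then the circles $e_t(S^1)$ are carried by a Hamiltonian flow of length $\int_0^1\osc h_t\,dt$, supported near them. Indeed, normalize $h_t$ to vanish somewhere, and extend $-h_t\circ e_t^{-1}$ to a tubular neighborhood with a cutoff.
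\item[(M3)] Suppose that two disks of equal area in a connected open surface $W$ contain a closed disk $B$ in their interiors. Then one is carried to the other by a Hamiltonian flow with compact support in $W\setminus B$. Indeed, both disks shrink into a collar of $B$, so they are smoothly isotopic relative to $B$. Moser's argument makes the isotopy area preserving, and then (M2) applies to the boundary circles.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P:up}]
We keep a thin disk around $\gamma$ fixed and move the area instead. The area inside the disk travels along $\sigma$, while area outside travels back along a parallel arc and cancels part of the cost.

\emph{The model.}
Adjust $\gamma$ near its endpoints without changing its crossings. A neighborhood of $\sigma$ then has oriented coordinates $(\xi,\eta)\in[-4,4]\times[-2,2]$ in which $\sigma=[-3,3]\times\{0\}$ and $q_0=(-3,0)$. In these coordinates $\gamma$ consists of the end segments $[-4,-3]\times\{0\}$ and $[3,4]\times\{0\}$ and of vertical segments $\{\xi_i\}\times[-2,2]$ with $|\xi_i|<1$. Put $\sigma'=[-2,2]\times\{1\}$. Let $B_0,B_1$ and $B_0',B_1'$ be small closed disks around the left and right endpoints of $\sigma$ and of $\sigma'$.

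Let $\lambda=-\chi(\xi)\kappa(\eta)\,d\eta$. Here $\kappa\ge0$ has integral one and is supported very near $0$. The function $\chi$ rises from $0$ to $1$ very near $-3$ and falls back to $0$ very near $3$. Then $d\lambda=\rho_1-\rho_0$, where $\rho_i$ is a nonnegative $2$-form of integral one supported in $B_i$. Define $\lambda'$ along $\sigma'$ in the same way, so that $d\lambda'=\rho_1'-\rho_0'$.

Let the disks $\Delta$ and $\Delta'$ be thin regular neighborhoods of $B_0\cup\sigma\cup B_1$ and of $B_0\cup\gamma\cup B_1$. Both lie in $W=M\setminus(B_0'\cup B_1')$. We arrange that $\Delta$ contains the support of $\lambda$ in its interior and misses the support of $\lambda'$. We also arrange that $\partial\Delta'$ crosses these supports along vertical segments only.

Choose an area form $\nu$ on $\Mb$ of total area one that gives $\Delta$ and $\Delta'$ the same area $c$. For small $\varepsilon>0$, put
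\[
a=A-\varepsilon c,\qquad a'=1-\varepsilon-a,\qquad b=\min\{a,a'\},\qquad\theta=a\lambda-b\lambda',
\]
and
\[
\omega_t=\varepsilon\nu+a\rho_0+a'\rho_1'+t\,d\theta,\qquad 0\le t\le1 .
\]
Each $\omega_t$ is an area form of total area one that gives area $A$ to both $\Delta$ and $\Delta'$. By (M1), we may work with the form $\omega_0$ and the disk $\Delta$. Let $\mu_t$ be the flow of the vector field $N_t$ defined by $\iota_{N_t}\omega_t=-\theta$. Then $\mu_t^*\omega_t=\omega_0$. Moreover $\mu_t(\Delta)=\Delta$, because $\theta$ vanishes near $\partial\Delta$.

\emph{The isotopy.}
We move the disk in three stages:
\[
\Delta\ \longrightarrow\ \Delta'\ \longrightarrow\ \mu_1^{-1}(\Delta')\ \longrightarrow\ \mu_1^{-1}(\Delta)=\Delta .
\]
Apply (M3) to the form $\nu$. We obtain Hamiltonians $G_0$ and $G_1$, independent of $\varepsilon$, such that $G_i$ is supported in $W\setminus B_i$, the flow of $G_0$ takes $\Delta$ to $\Delta'$, and the flow of $G_1$ takes $\Delta'$ to $\Delta$. On $W\setminus B_i$ we have $\omega_i=\varepsilon\nu$. So, with respect to $\omega_0$, the first stage is generated by $\varepsilon G_0$ and the third by $\varepsilon G_1\circ\mu_1$. Their total length is $O(\varepsilon)$.

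The second stage follows the disks $\mu_t^{-1}(\Delta')$. For $e_t=\mu_t^{-1}|_{\partial\Delta'}$ we have
\[
\omega_0(\partial_te_t,de_t(\cdot))=-\omega_t(N_t,\cdot)|_{\partial\Delta'}=\theta|_{\partial\Delta'} .
\]
This form has a primitive $h$, since $\int_{\Delta'}d\theta=0$. By (M2), the second stage can be realized with length $\osc h$.

To find the trajectory, we may follow any continuous choice of a point in the moving disk. Stay at $q_0$ during the first stage and follow $\mu_t^{-1}(q_0)\in\Delta$ during the second. Then run along $\mu_1^{-1}(\gamma)$, stay at $\mu_1^{-1}(q_1)$ during the third stage, and close up inside $\Delta$. The isotopy $\mu_t$ preserves $\Delta$, so this loop is homotopic to $\gamma\sigma^{-1}$.

\emph{The length.}
Let $F$ be a primitive of $\theta$ along $\gamma$. The circle $\partial\Delta'$ consists of two sides parallel to $\gamma$ and two caps. Each cap crosses the support of $\lambda$ once, so $h$ changes monotonically by $\pm a$ along it. On the two sides, $h$ takes the same values as $F$ up to additive constants, and these constants differ by $a$. Therefore $\osc h=a+\osc F$.

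Put $r=r(\sigma,\gamma)$. If $r=0$, then $F$ is constant and $\osc h=a$. Suppose that $r\ge1$, and count upward crossings as positive. Along an upward vertical segment of $\gamma$, the function $-F$ first increases by $a$ and then decreases by $b\le a$. Along a downward segment these changes are undone in the reverse order. Normalize $F$ to start at zero. Between crossings we then have $-F=i(a-b)$, where $i$ is the current count. During a crossing between the counts $i$ and $i+1$, the function $-F$ stays in the interval $[\,i(a-b),\,i(a-b)+a\,]$. Hence $\osc F\le(r-1)(a-b)+a$, and
\[
\osc h\le2a+(r-1)(a-b).
\]
As $\varepsilon\to0$, we have $a\to A$ and $a-b\to\max\{2A-1,0\}$. In both cases we obtain $l_A(\alpha)\le f_A(r+1)$.
\end{proof}

\begin{rem}\label{R:open}
Let $A>1/2$. In genus zero, a simple loop is a product of at most $k$ conjugates of loops around punctures. So Theorem~\ref{T:homotopy}(2) makes $l_A$ bi-Lipschitz equivalent to the bi-invariant word norm \cite{BGKM} on the free group $\pi_1(M)$. For $k\ge3$ it is therefore unbounded even on null-homologous classes. We do not know whether $l_A(\alpha)=f_A(K(\alpha))$ for every nontrivial homotopy class in genus zero. In positive genus we do not know whether $l_A$ is bounded on homotopy classes.
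\end{rem}

\end{document}
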